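\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\ee}{\mathrm{e}}
\begin{document}
\title{Euler's transformation of series\\ for arbitrary algebraic correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{\S1}
Let $\tau$ be a nonconstant polynomial, $\tau^k$ its $k$th iterate, and $\tau_k=\tau^k(0)$. We start from the series
\begin{equation}\label{A0}
\fA=1+\frac{ab}{\tau_1c}\,u+\frac{ab}{\tau_1c}\cdot\frac{(a+\tau_1)(b+\tau_1)}{\tau_2(c+\tau_1)}\,u^2+\dots
=\sum_{k\ge0}u^k\prod_{l=0}^{k-1}\frac{(a+\tau_l)(b+\tau_l)}{\tau_{l+1}(c+\tau_l)},
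\end{equation}
in which no denominator is to vanish. For $\tau(z)=z+1$ it is the hypergeometric series ${}_2F_1(a,b;c;u)$. For other polynomials the numbers $0,1,2,3,4,\dots$ give way to an orbit such as $0,1,2,5,26,\dots$. All series in $u$ are formal, unless convergence is mentioned.

\paragraph{\S2}
Suppose that $-c$ is not a periodic point of $\tau$, and put
\[
F(z)=\frac{(z+a)(z+b)}{z(z+c)},\qquad F_k(z)=F(z)F(\tau z)\cdots F(\tau^{k-1}z).
\]
We shall prove that $\fA=\fC\,\fB$, where
\begin{align}
\fB&=1+\frac{(c-a)(c-b)}{c}\sum_{k\ge0}u^{k+1}\sum_{\tau^k(w)=-c}\ \Res_{z=w}\frac{F_k(z)\,dz}{(\tau^k(z)+c)(\tau(-c)-z)},\label{B0}\\
\fC&=\exp\sum_{n\ge1}\frac{u^n}{n}\sum_{\tau^n(p)=p}\ \Res_{z=p}\frac{F_n(z)\,dz}{z-\tau^n(z)},\label{C0}
\end{align}
and the last sum includes $p=\infty$. Thus $\fA$ follows one pole of $F$ forwards, $\fB$ follows the other backwards, and the factor between them comes from the periodic points.

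For $\tau(z)=z+1$ the only $w$ is $-c-k$. The only $p$ is $\infty$, and the residue there is $a+b-c$. We obtain
\[
{}_2F_1(a,b;c;u)=(1-u)^{c-a-b}\,{}_2F_1(c-a,c-b;c;u),
\]
which is Euler's theorem.\footnote{L.~Euler, \emph{Specimen transformationis singularis serierum} (E710), Nova Acta Acad. Sci. Petrop. 12 (1801), 58--70, \S2. His \S\S25--26 write it with $a=-f$, $b=e-h$, $c=e+1$.}

\paragraph{\S3}
Heine replaced Euler's arithmetic progression by a geometric one. Kajihara extended Heine's formula to a transformation between an $n$-fold and an $m$-fold series. Kajihara and Noumi, and independently Rosengren, carried this to progressions on an elliptic curve.\footnote{E.~Heine, J. reine angew. Math. 34 (1847), 285--328; Y.~Kajihara, Adv. Math. 187 (2004), 53--97; Y.~Kajihara and M.~Noumi, Indag. Math. 14 (2003), 395--421; H.~Rosengren, Ramanujan J. 12 (2006), 155--166. For recent geometric interpretations see Y.~Yoshida, arXiv:2401.17198, and R.~Ohkawa and J.~Shiraishi, arXiv:2402.04571.} In all these formulas one passes from a term to the next by an automorphism of a curve of genus $0$ or $1$. The same is true of the extensions with integral parameter differences or with Macdonald's second parameter, which we do not treat.\footnote{A.~R. Miller and R.~B. Paris, Rocky Mountain J. Math. 43 (2013), 291--327; D.~B. Karp and E.~G. Prilepkina, arXiv:1806.00208; T.~H. Baker and P.~J. Forrester, arXiv:math/9803146; M.~Noumi and J.~Shiraishi, arXiv:1206.5364.} In higher genus the only hypergeometric identity known to us is a telescoping sum of Spiridonov.\footnote{V.~P. Spiridonov, \emph{A multiparameter summation formula for Riemann theta functions}, Contemp. Math. 417 (2006), 345--353.}

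We remove both restrictions. The curve may have any genus, and the automorphism may be replaced by any algebraic correspondence. The weight $F$ may be a matrix, with poles of any order and in any position. The formulas of Heine, Kajihara, Kajihara--Noumi and Rosengren are special cases, and so is \S2. The general statement is in \S\S20--21.

\paragraph{\S4}
The method has several forerunners. Determinants formed along the orbits of singular points are the kneading determinants of Milnor and Thurston, developed by Baladi, Ruelle and others.\footnote{J.~Milnor and W.~Thurston, Lecture Notes in Math. 1342 (1988), 465--563; V.~Baladi and D.~Ruelle, \emph{Sharp determinants}, Invent. Math. 123 (1996), 553--574; V.~Baladi, A.~Kitaev, D.~Ruelle and S.~Semmes, Proc. Steklov Inst. Math. 216 (1997), 186--228.} The closest result is the formula of Levin, Sodin and Yuditskii for the determinant of a Ruelle operator. In substance it is our theorem for a rational map with all poles followed forwards. Relations between forward and backward series of a rational map were used by Makienko.\footnote{G.~Levin, M.~Sodin and P.~Yuditskii, \emph{Ruelle operators with rational weights for Julia sets}, J. Anal. Math. 63 (1994), 303--331; P.~Makienko, Ergodic Theory Dynam. Systems 25 (2005), 1561--1581.} The passage between traces and residues is in the spirit of Tate, and the local terms of \S11 are those of Atiyah and Bott. The connection of Euler's formula with duality of hypergeometric equations is classical.\footnote{J.~Tate, Ann. Sci. \'Ecole Norm. Sup. 1 (1968), 149--159; M.~F. Atiyah and R.~Bott, Ann. of Math. 88 (1968), 451--491. On duality see F.~Beukers and F.~Jouhet, Bull. London Math. Soc. 47 (2015), 343--358.} What we add is the formula for an arbitrary division of the poles into forward and backward ones, for every correspondence on every curve.

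\paragraph{\S5}
Let $X$ be a compact Riemann surface, with canonical bundle $K$. Let $L$ be a holomorphic vector bundle on $X$ which is \emph{acyclic}, that is, $H^0(X,L)=H^1(X,L)=0$. In genus $g$, every line bundle of degree $g-1$ off the theta divisor is acyclic.

There is a unique kernel $S(x,y)\,dy$, with values in $\Hom(L_y,L_x)$, which is holomorphic off the diagonal and has polar part $dy/(x-y)$ along it. Indeed $L\boxtimes(L^*\otimes K)$ has no cohomology, by the K\"unneth formula, so a simple polar part along the diagonal extends uniquely. On the sphere we take $L=\mathcal O(-\infty)$, whose holomorphic sections are functions vanishing at $\infty$; then $S(x,y)=1/(x-y)$. We fix a local coordinate and a frame of $L$ at each point. The traces and determinants below do not depend on this choice.

Let $V$ be the space of meromorphic sections of $L$, and $V_p$ the subspace of those with no pole outside $p$. For a meromorphic germ $f$ at $p$ put
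\[
(\pi_pf)(x)=\Res_{y=p}S(x,y)f(y)\,dy .
\]
By Cauchy's formula this is the element of $V_p$ with the same principal part at $p$ as $f$. Since $H^0(X,L)=0$, we have $V=\bigoplus_pV_p$, with projections $\pi_p$. We write $\pi$ when the point is clear.

\paragraph{\S6}
A \emph{correspondence} is a compact Riemann surface $Z$, not necessarily connected, with two holomorphic maps $s,t\colon Z\to X$ that are nonconstant on every component. We regard a point $z\in Z$ as a \emph{step} from $s(z)$ to $t(z)$. A map $\tau\colon X\to X$ is the case $Z=X$, $s=\mathrm{id}$, $t=\tau$.

A \emph{weight} is a meromorphic section $F$ of $\Hom(t^*L,s^*L)$ over $Z$. By a \emph{pole} we shall mean a step at which the differential $F\,ds$ has a pole. The weight defines an operator on $V$, given at a general point $x$ by
\[
(Tf)(x)=\sum_{s(z)=x}F(z)f(t(z)).
\]
If we keep only the terms that lie near a given step $z$, we obtain an operator $T_z$ from meromorphic germs at $t(z)$ to meromorphic germs at $s(z)$.

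A \emph{path} of length $n$ is a sequence of steps $\gamma=(z_1,\dots,z_n)$ with $t(z_l)=s(z_{l+1})$. It starts at $s(z_1)$ and ends at $t(z_n)$. It is \emph{closed} if these points agree, and \emph{open} otherwise. Put $T_\gamma=T_{z_1}\cdots T_{z_n}$. The germ of $T^nf$ at $p$ is then the sum of the $T_\gamma f$ over the finitely many paths of length $n$ starting at $p$.

The paths of length $n$ form an algebraic curve in $Z^n$. Let $Z_n$ be its normalization. On $Z_n$ we write $s$ and $t$ for the starting and ending points, and $F_n=F(z_1)\cdots F(z_n)$. The symbol $\Res_\gamma$ denotes the sum of the residues at the points of $Z_n$ above $\gamma$.

The differential $(T_\gamma f)(x)\,dx$ is the direct image under $s$ of $F_nf(t)\,ds$, taken near these points. Direct images of differentials preserve residues and holomorphy. Hence
\begin{equation}\label{res}
(\pi T_\gamma f)(x)=\Res_\gamma\,S(x,s)\,F_n\,f(t)\,ds,
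\end{equation}
and we have the following fact.
\begin{quote}
(a) $T_\gamma$ takes holomorphic germs to germs whose poles have bounded order. If $\gamma$ contains no pole, it takes them to holomorphic germs.
\end{quote}

\paragraph{\S7}
The poles of $Tf$ have two origins: some are carried along from $f$, and others are created by $F$. We separate them by putting
\[
T_0f=\sum_{z\in Z}\pi_{s(z)}T_z\,\pi_{t(z)}f,\qquad
R_zf=\pi_{s(z)}T_z\bigl(f-\pi_{t(z)}f\bigr).
\]
The first sum is finite for each $f\in V$. By (a), $R_z$ has finite rank, and it vanishes unless $z$ is a pole. Since $Tf$ is the sum of its principal parts,
\[
T=T_0+\sum_zR_z .
\]

Put $T^0_\gamma=\pi T_{z_1}\pi T_{z_2}\cdots\pi T_{z_n}$. For $f\in V_p$, the section $T_0^nf$ is the sum of the $T^0_\gamma f$ over the paths of length $n$ ending at $p$. Moreover
\[
\pi T_\gamma-T_\gamma^0=\sum_{l=1}^{n-1}\pi T_{z_1}\cdots T_{z_l}\,(1-\pi)\,T_{z_{l+1}}\pi T_{z_{l+2}}\cdots\pi T_{z_n}.
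\]
Since $1-\pi$ produces holomorphic germs, (a) gives a second fact.
\begin{quote}
(b) $\pi T_\gamma-T^0_\gamma$ has finite rank, and it vanishes if $\gamma$ contains no pole.
\end{quote}

\paragraph{\S8}
Now let $I$ and $J$ be disjoint finite sets of steps which together contain all the poles. Write $R_I=\sum_{i\in I}R_i$, and likewise $R_J$. Our two series are
\begin{equation}\label{AB}
\fA=\det\bigl(1+uR_I(1-uT)^{-1}\bigr),\qquad
\fB=\det\bigl(1-uR_J(1-uT_0)^{-1}\bigr).
\end{equation}
These are finite determinants, taken on the images of $R_I$ and $R_J$. We shall write them out in \S\S12--13, after finding their quotient.

Let $P$ and $Q$ be operators on $V$ whose difference has finite rank, and put
\[
D=1+u(P-Q)(1-uP)^{-1}=(1-uQ)(1-uP)^{-1}.
\]
Then $dD/du=(P-Q)(1-uP)^{-2}$. The trace of a product with a factor of finite rank is invariant under cyclic permutation, so
\[
u\frac{d}{du}\log\det D=\Tr\bigl((1-uQ)^{-1}\,u(P-Q)\,(1-uP)^{-1}\bigr)=\sum_{n\ge1}u^n\Tr(P^n-Q^n).
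\]
Take $Q=T-R_I=T_0+R_J$. For $P=T$ the determinant is $\fA$, and for $P=T_0$ it is $\fB$. In the quotient $Q$ drops out, and
\begin{equation}\label{quot}
\frac{\fA}{\fB}=\exp\sum_{n\ge1}\frac{u^n}{n}\Tr(T^n-T_0^n).
\end{equation}

\paragraph{\S9}
The trace of an operator of finite rank on $\bigoplus V_p$ is the sum of the traces of its diagonal blocks. By \S\S6--7, the block of $T^n-T_0^n$ on $V_p$ is
\[
\sum_{\gamma\text{ open}}\pi_pT_\gamma+\sum_{\gamma\text{ closed}}\bigl(\pi_pT_\gamma-T_\gamma^0\bigr),
\]
where $\gamma$ runs over the paths of length $n$ starting at $p$. An element of $V_p$ is holomorphic at the end of an open path from $p$. So by (a) and (b) each term has finite rank, and it vanishes unless $\gamma$ contains a pole. Only finitely many paths of length $n$ contain a pole.

Let $\gamma$ be open, and let $\xi$ be a coordinate centred at a point of $Z_n$ above it. Expand $S(x,s)=\sum_kS_k(x)\xi^k$; the columns of each $S_k$ lie in $V_p$. By \eqref{res}, this point contributes the operator
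\[
f\longmapsto\sum_kS_k\cdot\Res_{\xi=0}\,\xi^kF_n\,f(t)\,ds
\]
on $V_p$, in which only finitely many terms are nonzero. Its trace is $\sum_k\Res\,\xi^k\tr(F_nS_k(t))\,ds$. Summing the expansion again, we find
\[
\Tr\bigl(\pi_pT_\gamma\mid V_p\bigr)=\Res_\gamma\omega_n,\qquad
\omega_n=\tr\bigl(F_n\,S(t,s)\bigr)\,ds .
\]

\paragraph{\S10}
This $\omega_n$ is a meromorphic differential on every component of $Z_n$ on which $s$ and $t$ are not identical. The other components contain no open path, and on them we set $\omega_n=0$. By the residue theorem on $Z_n$, the sum of the residues at the open paths is minus the sum at the closed ones. We therefore attach to each closed path $\gamma$ of length $n$, starting at $p$, the number
\begin{equation}\label{nu}
\nu(\gamma)=-\Res_\gamma\omega_n+\Tr\bigl(\pi_pT_\gamma-T_\gamma^0\mid V_p\bigr).
\end{equation}
It depends only on the germs of $s$, $t$, $F$ and $S$ along $\gamma$, and it is zero for all but finitely many closed paths of each length. By (b), the second term is absent unless $\gamma$ contains a pole.

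We have shown that $\Tr(T^n-T_0^n)=\sum\nu(\gamma)$. With \eqref{quot} this gives
\begin{equation}\label{main}
\fA=\fC\,\fB,\qquad
\fC=\exp\sum_{n\ge1}\frac{u^n}{n}\sum_{\substack{\gamma\text{ closed}\\ \text{of length }n}}\nu(\gamma).
\end{equation}
Nothing has been assumed about the order or the position of the poles.

\paragraph{\S11}
The factor $\fC$ splits into a product over \emph{cycles}. By a cycle we mean a closed path that is not a repetition of a shorter one, taken up to rotation.

Suppose that a closed path $\gamma$ of length $n$ contains no pole, and that $s$ is unramified at its steps. Let
\[
\lambda=\prod_l\frac{dt}{ds}(z_l),\qquad \mu=F(z_1)\cdots F(z_n)\in\operatorname{End}(L_p).
\]
In a coordinate centred at $p$ we have $t=\lambda s+\cdots$ on $Z_n$. So $\nu(\gamma)=\tr\mu/(1-\lambda)$ if $\lambda\ne1$. Let $L$ be a line bundle, and suppose that $\gamma$ represents a cycle and that $\lambda$ is not a root of unity. Then the $n$ rotations of $\gamma$ and their repetitions contribute to $\fC$ the factor $\ee_\lambda(\mu u^n)$, where
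\[
\ee_\lambda(v)=\exp\sum_{k\ge1}\frac{v^k}{k(1-\lambda^k)}=
\begin{cases}
1/(v;\lambda)_\infty&\text{if }|\lambda|<1,\\
(v/\lambda;1/\lambda)_\infty&\text{if }|\lambda|>1,
\end{cases}
\]
and $(v;q)_\infty=\prod_{l\ge0}(1-q^lv)$.

\paragraph{\S12}
We now write out the two series when the poles are simple. Let $\rho_i$ be the residue of $F\,ds$ at the step $i$. By \eqref{res},
\[
R_if=S(\cdot,s(i))\,\rho_i\,[f]_{t(i)},\qquad\text{where}\quad [f]_p=(f-\pi_pf)(p).
\]
If $f$ is holomorphic at $p$, then $[f]_p$ is simply its value. The rule $\det(1+PQ)=\det(1+QP)$ turns \eqref{AB} into $\fA=\det(A_{ij})_{i,j\in I}$ and $\fB=\det(B_{ij})_{i,j\in J}$, with the blocks
\begin{equation}\label{fp}
\begin{aligned}
A_{ij}&=\delta_{ij}+\sum_{k\ge1}u^k\rho_i\,\bigl[T^{k-1}S(\cdot,s(j))\bigr]_{t(i)},\\
B_{ij}&=\delta_{ij}-\sum_{k\ge1}u^k\bigl[T_0^{k-1}S(\cdot,s(j))\bigr]_{t(i)}\,\rho_j .
\end{aligned}
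\end{equation}

For $i,j\in I\cup J$, a \emph{link} from $i$ to $j$ is a path whose first step is $i$ and which ends at $s(j)$. We call the division $(I,J)$ \emph{regular to order $M$}, where $M\le\infty$, if every link of length at most $M$ goes from an element of $J$ to an element of $I$. Assume this, and work modulo $u^{M+1}$. No closed path of length at most $M$ can then contain a pole, since a rotation of it would link that pole to itself.

Let $i,j\in I$ and $k\le M$. The paths of length $k-1$ starting at $t(i)$ contain no pole and do not end at $s(j)$. By (a), the section $T^{k-1}S(\cdot,s(j))$ is holomorphic at $t(i)$. Hence
\begin{equation}\label{A}
A_{ij}=\delta_{ij}+\sum_{k\ge1}u^k\sum_{\substack{(z_1,\dots,z_k)\\ z_1=i}}
\rho_i\,F(z_2)\cdots F(z_k)\,S\bigl(t(z_k),s(j)\bigr),
\end{equation}
where the inner sum is over paths. If $s$ is ramified at one of $z_2,\dots,z_k$, several paths coalesce. The inner sum then means its limit as the starting point of $z_2$ tends to $t(i)$.

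\paragraph{\S13}
Next let $i,j\in J$ and $k\le M$. The paths $\gamma$ of length $k-1$ ending at $s(j)$ contain no pole and do not start at $t(i)$. So $T_0^{k-1}S(\cdot,s(j))$ is holomorphic at $t(i)$. By (b) and \eqref{res}, its value there is
\[
\sum_\gamma\Res_\gamma\,S(t(i),s)\,F_{k-1}\,S(t,s(j))\,ds .
\]
We compute these residues after taking the direct image under $t$. With $F^\vee=F\,ds/dt$ this gives
\begin{equation}\label{B}
B_{ij}=\delta_{ij}-\sum_{k\ge1}u^k\sum_{\substack{(z_1,\dots,z_k)\\ z_k=j}}
S\bigl(t(i),s(z_1)\bigr)\,F^\vee(z_1)\cdots F^\vee(z_{k-1})\,\rho_j ,
\end{equation}
with the corresponding limit where $t$ is ramified.

The two series are therefore of the same kind. To see this, reverse every step, replace $L$ by $L^*\otimes K$, and replace $F$ by the transpose of $F^\vee$. The kernel becomes the transpose of $-S(y,x)$, and \eqref{A} becomes the transpose of \eqref{B}.

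Regularity to every order says only that no path in \eqref{A} or \eqref{B} meets a second step of $I\cup J$ or a pole of $S$. For Euler's series it says that $c$ is not a negative integer. Where it fails, \eqref{main} remains true, with the finite parts \eqref{fp} in place of the infinite values.

\paragraph{\S14}
We can now prove \S2. Take the sphere, $L=\mathcal O(-\infty)$, and the polynomial $\tau$. In the frame $1/z$ at infinity the weight is $F(z)z/\tau(z)$, which has no pole there. So we may take $I=\{0\}$ and $J=\{-c\}$, with residues $ab/c$ and $-(c-a)(c-b)/c$. The hypotheses of \S\S1--2 exclude all links except those from $-c$ to $0$. Formulas \eqref{A}, \eqref{B} and \eqref{main} now become \eqref{A0}, \eqref{B0} and \eqref{C0}. If $-a$ or $-b$ lies on the orbit of $0$, then $\fA$ terminates, and $\fB$ is a polynomial divided by the product $\fC$.

There is also an analytic consequence. Let $d=\deg\tau\ge2$. Suppose that there are no links, and that the orbits of $0$ and $-c$ tend to infinity. Along these orbits $F\to1$ and $|\tau^k|^{1/k}\to\infty$, so the series \eqref{A} are entire functions of $u$. In particular $\fA$ is entire. Placing both poles in $I$ exhibits $\fC$ as a $2\times2$ determinant of such series, so $\fC$ is entire too. Hence $\fB$, whose $k$th coefficient is a sum over $d^{k-1}$ preimages, converges near $0$ and continues meromorphically to the whole plane.

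\paragraph{\S15}
The factor keeps Euler's binomial form for suitable correspondences on every surface $X$. Let $\phi$ be a meromorphic function on $X$ whose poles $P_1,\dots,P_d$ are simple. Let $Z$ be the normalization of the curve
\[
\phi(t)=\phi(s)+1
\]
in $X\times X$. A closed path can visit only the points $P_\alpha$. There is exactly one step from $P_\alpha$ to $P_\beta$, and $s,t$ are unramified at it. Suppose that none of these $d^2$ steps is a pole.

Near each $P_\alpha$ use $\phi$ as the variable, and represent holomorphic sections of $L$ by functions that are $O(1/\phi)$. Near the $d^2$ steps the weights form a block matrix
\[
W(\phi)=W_0+W_1/\phi+\cdots,\qquad \phi=\phi(s).
\]
For $x,y$ near the same $P_\alpha$ the kernel is
\[
\Bigl(\frac1{\phi(x)-\phi(y)}+O\Bigl(\frac1{\phi(x)\phi(y)}\Bigr)\Bigr)\,d\phi(y).
\]
So the sum of $\nu(\gamma)$ over the closed paths of length $n$ is the coefficient of $1/\phi$ in
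\[
\frac1n\tr\bigl(W(\phi)W(\phi+1)\cdots W(\phi+n-1)\bigr),
\]
which is $\tr(W_0^{n-1}W_1)$. When $W_0=1$ we conclude that
\begin{equation}\label{binom}
\fA=(1-u)^{-\tr W_1}\,\fB .
\end{equation}
By the Riemann--Roch theorem, weights with $W_0=1$ exist as soon as enough simple poles are allowed on each component of $Z$. If the values of $\phi(s)$ at these poles are finite and distinct modulo $\mathbb Z$, there are no links. Thus every compact Riemann surface carries transformations \eqref{binom} between the explicit series \eqref{A} and \eqref{B}, valid to all orders.

\paragraph{\S16}
On the sphere, with $\phi=z$, take for $L$ a sum of copies of $\mathcal O(-\infty)$. Let $a$ and $b$ be square matrices, which need not commute, and let $c\ne0,-1,-2,\dots$ be a scalar. Put $H(z)=(z+a)(z+b)$ and $F=H(z)/\bigl(z(z+c)\bigr)$. With $(c)_k=c(c+1)\cdots(c+k-1)$, formula \eqref{binom} reads
\begin{multline*}
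\det\sum_{k\ge0}\frac{H(0)H(1)\cdots H(k-1)}{k!\,(c)_k}\,u^k\\
=(1-u)^{\tr(c\cdot1-a-b)}\det\sum_{k\ge0}\frac{H(-c-k+1)\cdots H(-c-1)H(-c)}{k!\,(c)_k}\,u^k .
\end{multline*}
This is an Euler transformation for the determinants of Tirao's matrix series with scalar $c$.\footnote{J.~A. Tirao, Proc. Natl. Acad. Sci. USA 100 (2003), 8138--8141. For summations of such series see M.~Schlosser, \emph{Summation formulae for noncommutative hypergeometric series}, arXiv:math/0411136.}

\paragraph{\S17}
When $L$ is a line bundle, the determinants expand into multiple series whose terms are products. In positive genus we pass to the universal cover of $X$, with coordinate $z$. Let $\theta$ be Riemann's theta function, and $E(z,z')$ the prime form, normalized by $E(z,z')\sim z-z'$. We use two facts from Fay's book.\footnote{J.~D. Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352 (1973), Chapter II, in particular Corollary 2.19. Kajihara and Noumi based their proof on the case of genus $1$.} In a suitable trivialization of $L$, and for some $\eta$ with $\theta(\eta)\ne0$,
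\begin{gather*}
S(z,z')=\frac{\theta(\eta+z-z')}{\theta(\eta)\,E(z,z')},\\
\det\bigl(S(z_i,x_j)\bigr)=\frac{\theta\bigl(\eta+\sum_i(z_i-x_i)\bigr)}{\theta(\eta)}\cdot
\frac{\prod_{i<j}E(z_i,z_j)E(x_j,x_i)}{\prod_{i,j}E(z_i,x_j)} .
\end{gather*}
Inside $\theta$, a difference of points stands for its image under the Abel map. On the sphere both formulas hold at finite points, with $\theta=1$ and $E(z,z')=z-z'$. Expanding \eqref{A} by rows and \eqref{B} by columns leaves only determinants of this type.

We carry this out when the correspondence is a map $\tau$, lifted to the cover. Let $x_1,\dots,x_n$ represent the points of $I$, and put
\[
\Pi(z)=\prod_jE(z,x_j),\qquad G(z)=F(z)\,\Pi(z).
\]
Then $\rho_i=G(x_i)/\Pi'(x_i)$, and \eqref{A} becomes
\[
A_{ij}=\sum_{k\ge0}u^k\prod_{l=0}^{k-1}\frac{G(\tau^lx_i)}{\Pi(\tau^{l+1}x_i)}\cdot
\frac{\Pi(z)S(z,x_j)\big|_{z=\tau^kx_i}}{\Pi'(x_i)},
\]
where the term $k=0$ is $\delta_{ij}$. Since $\Pi'(x_i)=\prod_{j\ne i}E(x_i,x_j)$, Fay's determinant gives
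\begin{equation}\label{prod}
\fA=\sum_{k_1,\dots,k_n\ge0}u^{k_1+\dots+k_n}\,
\frac{\theta\bigl(\eta+\sum_i(\tau^{k_i}x_i-x_i)\bigr)}{\theta(\eta)}
\prod_{i<j}\frac{E(\tau^{k_i}x_i,\tau^{k_j}x_j)}{E(x_i,x_j)}
\prod_{i=1}^n\prod_{l=0}^{k_i-1}\frac{G(\tau^lx_i)}{\Pi(\tau^{l+1}x_i)} .
\end{equation}
If $\tau$ is an automorphism, then by \S13 the series $\fB$ is the same expression, with
\[
\tau,\quad F(z),\quad \eta,\quad I\qquad\text{replaced by}\qquad
\tau^{-1},\quad F(\tau^{-1}z)\,(\tau^{-1})'(z),\quad -\eta,\quad \tau(J).
\]

\paragraph{\S18}
The known multiple transformations follow. On the sphere take $\tau(z)=qz$ with $0<|q|<1$, and
\[
F(z)=\prod_{i=1}^n\frac{1-a_iz/x_i}{1-z/x_i}\prod_{j=1}^m\frac{1-b_jy_jz}{1-cy_jz},\qquad
I=\{x_i\},\quad J=\{1/(cy_j)\},
\]
with generic parameters. Then \eqref{prod} is Kajihara's $n$-fold series, and $\fB$ is his $m$-fold series. There are two cycles: the point $0$, with $(\lambda,\mu)=(q,1)$, and the point $\infty$, with $(\lambda,\mu)=(1/q,F(\infty)/q)$. By \S11,
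\[
\fC=\frac{(a_1\cdots a_nb_1\cdots b_m\,u/c^m;q)_\infty}{(u;q)_\infty},
\]
which is his factor. The case $n=m=1$ is Heine's.

On an elliptic curve let $\tau$ be a translation of infinite order, and $F$ an elliptic function with generic simple poles. There are no closed paths, so $\fC=1$. The theta quotient in \eqref{prod} depends only on $k_1+\dots+k_n$, and it is the same on both sides. Comparing coefficients gives the transformation of Kajihara--Noumi and Rosengren.

\paragraph{\S19}
In genus at least $2$, an automorphism has finite order $N$. If the poles are simple and lie in distinct orbits of length $N$, every division of them is regular to order $N-1$. So the coefficients of $u,\dots,u^{N-1}$ in $\fA=\fC\fB$ are identities between finite sums of the form \eqref{prod}. At $u^N$ the denominator $\Pi(\tau^Nx_i)$ vanishes, just as in Heine's series at a root of unity. The product form stops there, and the identity continues in the form \eqref{fp}.

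The case of two poles, which is Euler's own, occurs in arbitrarily high genus. Take distinct numbers $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_m$ and the curve
\[
v^N=\prod_{i=1}^m\frac{\xi-\alpha_i}{\xi-\beta_i},\qquad \tau(\xi,v)=(\xi,qv),
\]
where $q$ is a primitive $N$th root of unity. The genus is $(N-1)(m-1)$. Let $L_0$ be the bundle of functions that vanish above $\xi=\infty$ and have poles of order less than $N$ above the $\beta_i$. It is invariant under $\tau$. It is acyclic, because its direct image on the $\xi$-sphere is $\bigoplus_{l=0}^{N-1}\mathcal O(-\infty)\,v^l$.

The quotient of $X$ by $\tau$ has genus $0$, so $1-\tau^*$ is invertible on $H^1(X,\mathcal O)$. Hence $L\mapsto\Hom(\tau^*L,L)$ maps the acyclic bundles near $L_0$ onto a neighbourhood of the trivial bundle. Choose $x,y$ in distinct orbits of length $N$, and any points $a,b$ sufficiently near $x,y$. For some acyclic $L$ there is then a weight with divisor $a+b-x-y$. On the cover it has the form
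\[
F(z)=h(z)\,\frac{E(z,a)E(z,b)}{E(z,x)E(z,y)},
\]
where $h$ has no zeros or poles. The only cycles shorter than $N$ are the $2m$ fixed points. Writing $\mu_i,\mu_i'$ for the weights at the fixed points above $\alpha_i,\beta_i$, we obtain, modulo $u^N$,
\[
\sum_{k<N}u^k\,\frac{\theta(\eta+\tau^kx-x)}{\theta(\eta)}
\prod_{l=0}^{k-1}\frac{h(\tau^lx)\,E(\tau^lx,a)\,E(\tau^lx,b)}{E(\tau^{l+1}x,x)\,E(\tau^lx,y)}
\equiv\fB\,\prod_{i=1}^m\ee_q(\mu_iu)\,\ee_{1/q}(\mu_i'u).
\]
Here $\fB$ is the single series of the same shape that starts at $\tau y$ and proceeds by $\tau^{-1}$. The four points $a,b,x,y$ vary freely in an open set.

\section*{Theorem}

\paragraph{\S20}
\emph{Let $X$ be a compact Riemann surface, $L$ an acyclic vector bundle on it, $(Z,s,t)$ any correspondence, and $F$ any meromorphic weight. Let $I$ and $J$ be disjoint finite sets of steps which together contain all the poles. Then the series $\fA$ and $\fB$ of \eqref{AB} satisfy
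\[
\fA=\fC\,\fB,\qquad
\fC=\exp\sum_{n\ge1}\frac{u^n}{n}\sum_{\substack{\gamma\text{ closed}\\ \text{of length }n}}\nu(\gamma),
\]
where $\nu(\gamma)$ is the local term \eqref{nu}. The factor $\fC$ does not depend on how the poles are divided.}

This was proved in \S\S5--10.

\paragraph{\S21}
\emph{Suppose moreover that the poles are simple, with residues $\rho_i$, and that every link of length at most $M\le\infty$ goes from $J$ to $I$. Then, modulo $u^{M+1}$, the three series are}
\begin{align*}
\fA&=\det_{i,j\in I}\Bigl(\delta_{ij}+\sum_{k\ge1}u^k\sum_{z_1=i}\rho_i\,F(z_2)\cdots F(z_k)\,S\bigl(t(z_k),s(j)\bigr)\Bigr),\\
\fB&=\det_{i,j\in J}\Bigl(\delta_{ij}-\sum_{k\ge1}u^k\sum_{z_k=j}S\bigl(t(i),s(z_1)\bigr)\,F^\vee(z_1)\cdots F^\vee(z_{k-1})\,\rho_j\Bigr),\\
\fC&=\exp\Bigl(-\sum_{n\ge1}\frac{u^n}{n}\sum_{\gamma\text{ closed}}\Res_\gamma\omega_n\Bigr),
\end{align*}
\emph{where the inner sums run over paths, with the conventions of \S\S10--13.}

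This was proved in \S\S12--13. For the sphere, the map $z\mapsto z+1$ and two poles, it is Euler's transformation.

\end{document}
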